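\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{main}{Main Theorem}
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}\newcommand{\PP}{\mathbb P}
\newcommand{\eps}{\varepsilon}\newcommand{\M}{\mathcal M}
\newcommand{\D}{\mathcal D}\newcommand{\one}{\mathbf 1}
\DeclareMathOperator*{\osc}{osc}

\title[Almost first order convergence]{Almost first order convergence of finite difference schemes for convex conservation laws driven by L\'evy noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We study semi-discrete monotone schemes, including those of Engquist--Osher and Godunov, for a conservation law with uniformly convex flux driven by Brownian and jump noise. The noise coefficients are smooth and may depend on both the position and the solution. The rate known for such equations is $\sqrt h$, where $h$ is the mesh size. For every BV datum we prove the rate $h^{1-\eps}$ in $W^{-1,\infty}$, so the weak order is almost one. In $L^1$ we prove the rate $h^{k/(k+1)-\eps}$ for data of smoothness $k$, and we show that this exponent is sharp. Piecewise smooth data thus give strong order almost one, with no assumption on the shocks of the solution. For the stochastic Burgers equation the first estimate is uniform in time and extends to invariant measures.
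\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Let $(\Omega,\mathcal F,\{\mathcal F_t\},\PP)$ be a complete stochastic basis with right-continuous filtration. It carries an $\R^d$-valued Brownian motion $W$ and a Poisson random measure $N$ with intensity $m(dz)\,dt$, and we put $\widetilde N=N-m(dz)\,dt$. On the circle $\T=\R/\mathbb Z$ we consider the Cauchy problem
\begin{equation}\label{eq}
\begin{cases}
du+\partial_xf(u)\,dt=\sigma(x,u)\cdot dW(t)+\displaystyle\int_{|z|>0}\eta(x,u;z)\,\widetilde N(dz,dt),&0<t\le T,\\
u(0,\cdot)=u_0,
\end{cases}
\end{equation}
with a uniformly convex flux $f$. Stochastic integrands are always evaluated at $t-$. We ask how fast the classical monotone schemes converge for \eqref{eq}.

\subsection{Stochastic Balance Laws}
Solutions of \eqref{eq} develop shocks and are selected by entropy inequalities. For Brownian noise the theory is due, among others, to E, Khanin, Mazel and Sinai \cite{EKMS}, Feng and Nualart \cite{FN}, Debussche and Vovelle \cite{DV}, and Bauzet, Vallet and Wittbold \cite{BVW}. Jump noise was treated by Biswas, Karlsen and Majee \cite{BKM}.

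\begin{defi}[Stochastic Entropy Solution]\label{def}
Let $u$ be an adapted c\`adl\`ag $L^2(\T)$-valued process with $\E\sup_t\|u(t)\|_p^p<\infty$ for all $p<\infty$. It is an entropy solution of \eqref{eq} if, almost surely,
\begin{align*}
0\le{}&\int_\T\beta(u_0)\psi(0)\,dx+\int_0^T\!\!\int_\T\big(\beta(u)\psi_t+\zeta(u)\psi_x+\mathcal I_\beta(x,u)\psi\big)\,dx\,dt\\
&+\int_0^T\!\!\int_\T\psi\,\beta'(u)\,\sigma\,dx\cdot dW+\int_0^T\!\!\int_{|z|>0}\int_\T\psi\,\big(\beta(u+\eta)-\beta(u)\big)\,dx\,\widetilde N(dz,dt)
\end{align*}
for each $0\le\psi\in C_c^\infty([0,T)\times\T)$ and each convex $\beta\in C^2(\R)$ with $\beta''$ of polynomial growth. Here $\zeta'=\beta'f'$ and
\[
\mathcal I_\beta=\tfrac12|\sigma|^2\beta''(u)+\int_{|z|>0}\big(\beta(u+\eta)-\beta(u)-\eta\beta'(u)\big)\,m(dz).
\]
\end{defi}

\subsection{Numerical Schemes}
Without noise, Kuznetsov \cite{Kuz} proved the $L^1$ rate $\sqrt h$ for monotone schemes and BV data. This cannot be improved for linear fluxes \cite{TT1}, nor for convex fluxes and general BV data \cite{Sab}. Computations with convex fluxes and ordinary data converge faster; see the discussion in \cite{FS}.

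Two kinds of theorems support this observation. Nessyahu, Tadmor and Tassa \cite{NTT,NT} proved first order estimates in $W^{-1,1}$, up to a logarithm for general data. A related uniform estimate for viscous Hamilton--Jacobi equations is in \cite{CD}. In $L^1$, first order was obtained under structural hypotheses on the solution. Teng and Zhang \cite{TZ} treated piecewise constant solutions with finitely many shocks. Tang and Teng \cite{TT2} treated viscous approximations of piecewise smooth solutions, again up to a logarithm.

With noise, convergence of finite volume schemes was proved, without a rate, in \cite{KR,BCG,DoV,Maj,Dot}. Karlsen and Storr{\o}sten \cite{KS} obtained the order $1/3$ for operator splitting. Koley, Majee and Vallet \cite{KMV}, whose paper is our starting point, proved the $L^1$ rate $\sqrt h$ for the semi-discrete Engquist--Osher scheme with spatially homogeneous L\'evy noise. We know of no earlier spatial error bound of order above $1/2$, strong or weak, for stochastic conservation laws with shocks. Approximation of invariant measures was studied in \cite{BMR} for viscous equations.

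\subsection{Scope and Outline of the Paper}
We show that for convex fluxes the order in \cite{KMV} doubles, up to an arbitrarily small loss. This holds in the weak sense for all BV data and in the strong sense for piecewise smooth data. We allow $x$-dependent noise, which keeps creating new shocks, and unbounded solutions. Unlike \cite{KMV}, we need a convex flux and smooth coefficients. As in that paper, space is one-dimensional and time is not discretized.

There are two obstacles. First, the deterministic weak estimates rest on the Hamilton--Jacobi equation for the primitive of $u$, and a nonlinear noise acts nonlocally on this primitive. We therefore split the error into a discrete derivative and a remainder. The primitive of the first part feels only a short range portion of the noise, which is absorbed by the compression of characteristics. The remainder is small in $L^1$ and does not feed back.

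Second, smallness in a negative norm does not exclude an oscillating error. We prove that on each smooth branch of the solution the error changes sign essentially once. Neither discrete shock profiles nor an analysis of shock interactions is needed.

Section~\ref{s2} contains the assumptions, the scheme and the results. Section~\ref{s3} gives the a priori estimates and the weak error bound. The strong error bound is proved in Section~\ref{s4}. The Appendix treats the entropy inequalities, sharpness and long times.

\section{Technical Framework and Statement of the Main Result}\label{s2}
Constants $C,c>0$ may change from line to line and never depend on the mesh. We write $a^\pm=\max(\pm a,0)$, $\|\phi\|_{BV}=\|\phi\|_\infty+TV(\phi)$ and
\[
\|\phi\|_*=\sup\Big\{\Big|\int_I\phi\,dx\Big|:\ I\subset\T\text{ an interval}\Big\}.
\]
This is a norm on $W^{-1,\infty}(\T)$. Integration by parts gives
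\begin{equation}\label{dual}
\Big|\int_\T\phi\,\psi\,dx\Big|\le\|\phi\|_*\|\psi\|_{BV}.
\end{equation}
Our assumptions are the following.
\begin{itemize}
\item[\textbf{A.1}] $u_0$ is $\mathcal F_0$-measurable and $\|u_0\|_{BV}$ has moments of all orders.
\item[\textbf{A.2}] $f$ is smooth, $f''\ge\kappa>0$, and its derivatives of order at least two are bounded.
\item[\textbf{A.3}] $\sigma:\T\times\R\to\R^d$ is smooth, and its derivatives of order at least one are bounded.
\item[\textbf{A.4}] $\int(1\wedge|z|^2)\,m(dz)<\infty$. The measurable function $\eta$ is smooth in $(x,u)$, with $\partial_u\eta\ge-\lambda^*>-1$ and
\[
|\eta(x,0;z)|+|\partial^\alpha_{x,u}\eta(x,u;z)|\le C_\alpha(1\wedge|z|),\qquad|\alpha|\ge1 .
\]
\end{itemize}

For a pair $g=(g^1,g^2(\cdot))$ we abbreviate $g^1\cdot dW+\int g^2(z)\,\widetilde N(dz,dt)$ to $g\,d\M$. The inequality $|g|\le a$ means $|g^1|\le a$ and $|g^2(z)|\le a(1\wedge|z|)$. The noise in \eqref{eq} is then $G(x,u)\,d\M$ with $G=(\sigma,\eta)$.

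\subsection{Finite Difference Scheme}
Let $1/h$ be an integer, $x_j=jh$ and $I_j=[x_j,x_{j+1})$. The scheme is
\begin{equation}\label{scheme}
du_j+\frac{F(u_j,u_{j+1})-F(u_{j-1},u_j)}h\,dt=G(x_j,u_j)\,d\M,\qquad u_j(0)=\frac1h\int_{I_j}u_0\,dx,
\end{equation}
and $u_h(t,x)=u_j(t)$ for $x\in I_j$. We assume the following about the numerical flux.
\begin{itemize}
\item[\textbf{A.5}] $F(a,b)$ is nondecreasing in $a$, nonincreasing in $b$, and Lipschitz on $[-R,R]^2$ with constant $C(1+R)$. There is a splitting $f=f_1+f_2$ into convex functions with $f_1'\ge0\ge f_2'$ such that
\[
|F(a,b)-f_1(a)-f_2(b)|\le C\big((a-b)^+\big)^2 .
\]
\end{itemize}

\begin{rem}
The Engquist--Osher flux equals $f_1(a)+f_2(b)$ with $f_1'=(f')^+$. Let $u_*$ be the minimum point of $f$. Godunov's flux differs from this one only when $a>u_*>b$, and then by $\min(f(a),f(b))-f(u_*)$. So both satisfy \textbf{A.5}.
\end{rem}

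For $k\ge1$, let $\mathcal A^k(M,d_0)$ be the set of functions $u_0$ with $\|u_0\|_{BV}\le M$ and the following property. For every $n\ge1$ there is a piecewise polynomial, with at most $n$ pieces and degree at most $d_0$, within $L^1$ distance $Mn^{-k}$ of $u_0$. This is the scale of smoothness in the regularity theory of DeVore and Lucier \cite{DL}. Every BV function belongs to some $\mathcal A^1(M,d_0)$, and every piecewise $C^k$ function to some $\mathcal A^k(M,d_0)$.

\begin{main}
Assume \textbf{A.1}--\textbf{A.5}. The approximations $u_h$ converge to an entropy solution $u$ of \eqref{eq}, which does not depend on $F$. For all $\eps>0$ and $1\le p<\infty$ the following hold.
\begin{itemize}
\item[(a)] With $C$ depending on $u_0$ only through the moments in \textbf{A.1},
\[
\Big(\E\sup_{t\le T}\|u_h(t)-u(t)\|_*^p\Big)^{1/p}\le C\,h^{1-\eps}.
\]
\item[(b)] If $u_0\in\mathcal A^k(M,d_0)$ is deterministic, then, with $C$ depending on $u_0$ only through $k,M,d_0$,
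\[
\Big(\E\sup_{t\le T}\|u_h(t)-u(t)\|_1^p\Big)^{1/p}\le C\,h^{\frac k{k+1}-\eps}.
\]
In particular, the $L^1$ error is $O(h^{1-\eps})$ for every piecewise $C^\infty$ datum.
\item[(c)] Take $f(u)=u^2/2$, no noise, and the Engquist--Osher flux. For each $k\ge1$ there are $M,d_0,c$ such that, for all small $h$, some $u_0\in\mathcal A^k(M,d_0)$ satisfies $\sup_{t\le T}\|u_h(t)-u(t)\|_1\ge c\,h^{k/(k+1)}$.
\end{itemize}
\end{main}

The exponent one in (a) is also optimal. A shock in the middle of a cell forces an error of order $h$ on any piecewise constant approximation.

\begin{cor}[Weak order]
Let $\Psi(u)=\Theta\big(\int_\T\phi(x,u(x))\,dx\big)$, where $\Theta:\R^n\to\R$ is Lipschitz and $\phi$ is smooth with derivatives of polynomial growth. Under \textbf{A.1}--\textbf{A.5},
\[
\E\sup_{t\le T}|\Psi(u_h(t))-\Psi(u(t))|\le Ch^{1-\eps}.
\]
\end{cor}

\begin{proof}
Write $\phi(x,u_h)-\phi(x,u)=(u_h-u)\psi$. The norm $\|\psi\|_{BV}$ has bounded moments by Lemma~\ref{bv} and Theorem~\ref{conv}. Now use \eqref{dual} and (a).
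\end{proof}

\begin{cor}[Stochastic Burgers equation]\label{burgers}
Let $f(u)=u^2/2$, $\eta=0$ and $\sigma=\Xi'(x)$, where $\Xi:\T\to\R^d$ is a trigonometric polynomial and an embedding. Assume \textbf{A.1}, \textbf{A.5} and $\int u_0\,dx=0$. For small $h$,
\[
\sup_{t\ge0}\E\|u_h(t)-u(t)\|_*\le Ch^{1-\eps}.
\]
Every invariant measure of \eqref{scheme} on functions of mean zero lies within $Ch^{1-\eps}$ of the invariant measure of \cite{EKMS}, in the $1$-Wasserstein distance associated with $\|\cdot\|_*$.
\end{cor}

\begin{rem}
The proof of the Main Theorem does not use uniqueness of entropy solutions. For $\eta=0$, the limit $u$ is the unique solution of \cite{DV}.

The theorem also applies, on any bounded interval $I$, to the unique solution on the line considered in \cite{KMV}, provided the coefficients satisfy \textbf{A.2}--\textbf{A.4} and the datum is deterministic. Indeed, those solutions are bounded. The $L^1$ estimate of Lemma~\ref{bv}, with the weight $\exp(-\operatorname{dist}(x,I)/h)$, then shows that passing to a sufficiently long period changes $u_h$ on $I$ by an exponentially small amount.
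\end{rem}

\section{A Priori Estimates}\label{s3}
We may assume that $h$ is small. Borrowing a notation from random matrix theory, we write $Y\prec\delta$ if $\PP(Y>h^{-\eps}\delta)\le C_{\eps,a}h^a$ for all $\eps,a>0$. If $Y\prec h^\gamma$ and all moments of $Y$ are bounded, then $\|Y\|_{L^p(\Omega)}\le Ch^{\gamma-\eps}$.

A martingale $K=\int g\,d\M$ with $|g|\le C$ will be called \emph{tame}. Its jumps and its bracket are bounded, so $K^*=\sup_{t\le T}|K_t|$ has bounded exponential moments of every order. The letter $K$ always denotes a tame martingale.

\subsection{Uniform Moment Estimates}
\begin{lem}\label{gron}
Let $\tau\in[s,T]$ be a stopping time. Suppose that $Y\ge0$ satisfies $dY\le(CY+a_t)\,dt+Y\,dK$ on $(s,\tau]$, with $a\ge0$ adapted. For $\delta,H>0$ and $p\ge2$,
\[
\PP\Big(Y_s+\int_s^\tau a_t\,dt\le\delta,\ \ \sup_{[s,\tau]}Y>H\delta\Big)\le C_pH^{-p}.
\]
If $a=0$, then $\E\sup_{[s,\tau]}Y^p\le C_p\E Y_s^p$.
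\end{lem}

\begin{proof}
Restrict to $\{Y_s\le\delta\}$ and stop when $\int_s^ta$ reaches $2\delta$. Then $0\le Y_t\le3\delta+C\int_s^tY\,dr+\int_s^tY\,dK$. The Burkholder--Kunita inequality and Gronwall's lemma give $\E\sup Y^p\le C_p\delta^p$. Markov's inequality yields the first claim. The second follows in the same way.
\end{proof}

\begin{lem}\label{lin}
Let $(\mathcal By)_j=\lambda_{j+1}y_{j+1}-(\lambda_j+\rho_j)y_j+\rho_{j-1}y_{j-1}$ with adapted $\lambda_j,\rho_j\ge0$. Suppose that
\[
dy_j=h^{-1}(\mathcal By)_j\,dt+g_j\,d\M,\qquad|g_j|\le C(|y_j|+\delta).
\]
Then $Y=h\sum_j(\delta^2+y_j^2)^{1/2}$ satisfies $dY\le\big(CY+\delta\sum_j|(\mathcal B\one)_j|\big)\,dt+Y\,dK$.
\end{lem}

\begin{proof}
Put $\beta(y)=(\delta^2+y^2)^{1/2}$. By convexity,
\[
\beta'(y_j)(\mathcal By)_j\le(\mathcal B\beta(y))_j+(\mathcal B\one)_j\big(y_j\beta'(y_j)-\beta(y_j)\big).
\]
The first term sums to zero, and $|y\beta'-\beta|\le\delta$. For the noise, use $|g_j|\le C\beta(y_j)$, $|\beta'|\le1$ and $\beta(y+b)-\beta(y)-\beta'(y)b\le b^2/(2\beta(y))$. These bound both the It\^o corrections and the martingale coefficient by $CY$.
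\end{proof}

We shall also use the following rule. If $de=a\,dt+e\,dK$ and the jumps of $K$ are at least $-\lambda^*$, then
\begin{equation}\label{plus}
de^\pm=\pm\one_{\{\pm e>0\}}\,a\,dt+e^\pm\,dK .
\end{equation}
Indeed, $e$ is the product of an absolutely continuous process and the positive stochastic exponential of $K$.

\subsection{Spatial Bounded Variation}
Put $d_j=u_{j+1}-u_j$ and
\[
\lambda_j=\frac{f(u_j)-F(u_j,u_{j+1})}{d_j},\qquad\rho_j=\frac{f(u_{j+1})-F(u_j,u_{j+1})}{d_j},
\]
with the values $-f_2'(u_j)$ and $f_1'(u_j)$ if $d_j=0$. Both are nonnegative. Since $0\le f_i''\le f''$, assumption \textbf{A.5} gives
\begin{equation}\label{incr}
\begin{gathered}
F(u_j,u_{j+1})-F(u_{j-1},u_j)=\rho_{j-1}d_{j-1}-\lambda_jd_j,\\
|\rho_j-f_1'(u_j)|+|\lambda_j+f_2'(u_j)|\le C|d_j|.
\end{gathered}
\end{equation}
For two grid functions put $e_j=u_j-w_j$ and $\Phi_j=F(u_j,u_{j+1})-F(w_j,w_{j+1})$. Monotonicity gives
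\begin{equation}\label{sign}
\Phi_j\le0\ \text{ if }e_j\le0\le e_{j+1},\qquad\Phi_j\ge0\ \text{ if }e_j\ge0\ge e_{j+1}.
\end{equation}

\begin{lem}\label{bv}
The scheme has a unique global solution, and $\E\sup_t\|u_h(t)\|_{BV}^p\le C_p$ for $p\ge2$. Two solutions with data $u_0,w_0$ satisfy $\E\sup_t\|u_h(t)-w_h(t)\|_1^p\le C_p\E\|u_0-w_0\|_1^p$.
\end{lem}

\begin{proof}
The slopes $q_j=d_j/h$ satisfy
\begin{equation}\label{slope}
dq_j=h^{-1}(\mathcal Bq)_j\,dt+(c_jq_j+c_j')\,d\M,\qquad|c_j|,|c_j'|\le C,
\end{equation}
where the jump component of $c_j$ is at least $-\lambda^*$. By \eqref{incr}, $\sum|(\mathcal B\one)_j|\le C\sum|d_j|$. Lemma~\ref{lin} with $\delta=1$ therefore gives $dY\le CY\,dt+Y\,dK$, and Lemma~\ref{gron} bounds the moments of $\sup_tTV(u_h)$.

The mean $\bar u$ of $u_h$ is a local martingale with coefficient at most $C(1+|\bar u|+TV(u_h))$. So its moments are bounded too. These estimates exclude explosion.

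Finally, \eqref{plus} and \eqref{sign} show that $Y=\|u_h-w_h\|_1$ satisfies $dY\le Y\,dK$.
\end{proof}

\subsection{One-Sided Lipschitz Estimate}
The next lemma is a stochastic version of the discrete Ole\u{\i}nik inequality of Brenier and Osher \cite{BO}. Set
\[
L[\phi]=1+h^{-1}\sup_{0\le y-x\le2h}\big(\phi(y)-\phi(x)\big).
\]

\begin{lem}\label{ole}
For every $a>0$ there are $\Gamma$ and $C$ such that, for all $h'\le h$,
\[
\PP\Big(\int_0^TL[u_{h'}(t)]\,dt>\Gamma\log\tfrac1h\Big)\le Ch^a .
\]
\end{lem}

\begin{proof}
We work on the mesh $h'$. For an integer $\ell\ge3$ put $Q^\ell=1+h'\sum_j(q_j^+)^\ell$. Young's inequality gives
\[
\sum_j(q_j^+)^{\ell-1}(\mathcal Bq)_j\le\frac{\ell-1}\ell\sum_j(q_j^+)^\ell\Big[\lambda_{j+1}\one_{\{q_{j+1}>0\}}+\rho_{j-1}\one_{\{q_{j-1}>0\}}-\lambda_j-\rho_j\Big].
\]
If $q_i>0$, then $\rho_i$ and $-\lambda_i$ are the difference quotients of $f_1$ and $f_2$ on $[u_i,u_{i+1}]$. By convexity, the first two terms in the bracket are at most $-f_2'(u_{j+1})$ and $f_1'(u_j)$. For $q_j>0$ the bracket is therefore at most
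\[
-d_j\int_0^1\big[(1-\theta)f_1''+\theta f_2''\big](u_j+\theta d_j)\,d\theta\le-\frac\kappa4h'q_j .
\]
By Jensen's inequality, $h'\sum(q_j^+)^{\ell+1}\ge(Q^\ell-1)^{1+1/\ell}$. Hence the flux contributes at most $C-cQ$ to the drift of $\log Q$, with constants independent of $\ell$.

Consider now the noise in \eqref{slope}. A slope below $-C/(1-\lambda^*)$ stays negative after a jump. Its coefficient may thus be replaced by zero in It\^o's formula for $Q$. The remaining coefficients are bounded by $C(1+q_j^+)$, so their $L^\ell(\T)$ norm is at most $CQ$.

By H\"older's inequality, the Hessian of $Q^2$ in a direction $b$ is at most $2(\ell-1)\|b\|_\ell^2$. Consequently
\[
\log Q(q+b)-\log Q(q)-\nabla\log Q(q)\cdot b\le\frac{(\ell-1)\|b\|_\ell^2}{2Q^2}.
\]
A jump changes $Q$ by at most $C(1\wedge|z|)Q$. Since $\lambda^*<1$, it reduces $Q$ by at most a bounded factor. Altogether
\[
d\log Q\le(C\ell-cQ)\,dt+dK .
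\]

Thus $\psi=\log Q-K-C\ell t$ satisfies $\dot\psi\le-cQ\le-c\,e^{\psi-K^*}$. Whatever the initial value, this implies
\begin{equation}\label{Q}
Q(t)\le(ct)^{-1}e^{2K^*+C\ell t},\qquad c\int_t^TQ\,dr\le\log Q(t)+C\ell T+2K^* .
\end{equation}
Take $\ell=3+\lceil\log(1/h)\rceil$. H\"older's inequality gives $L[u_{h'}]\le1+h^{-1}(3h)^{1-1/\ell}Q\le10Q$. Using \eqref{Q} with $t=h^2$, we obtain
\[
\int_0^TL[u_{h'}]\,dt\le2h\sup_t\|u_{h'}\|_\infty+C\big(\log\tfrac1h+K^*\big).
\]
The claim follows from Lemma~\ref{bv} and $\E e^{K^*}\le C$.
\end{proof}

\subsection{Convergence of Approximate Solutions}
We now come to the first of the two central estimates.

\begin{lem}\label{weak}
Let $\tilde u$ solve the scheme on a mesh $h'$ with $h/h'\in\mathbb N$. Its datum is $u_0$, and its numerical flux $\tilde F$ is any flux satisfying \textbf{A.5}. Then $\sup_t\|u_h(t)-\tilde u(t)\|_*\prec h$, uniformly in $h'$.
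\end{lem}

\begin{proof}
Fix a small $\eps>0$ and $a\ge1$. Put $L=L[u_h]+L[\tilde u]$. By Lemma~\ref{ole} there is $\Gamma$ such that $\int_0^TL\,dt\le\Gamma\log(1/h)$ outside an event of probability $O(h^a)$. Let $p$ be a large even integer, to be chosen in Step 3, and let $R=h^{-\eps/(2p)}$. We stop all processes when $\|u_h\|_{BV}+\|\tilde u\|_{BV}$ exceeds $R$. By Lemma~\ref{bv} this happens with probability $O(h^a)$.

\smallskip
\emph{Step 1: the error equation.} Let $\bar u_j$ be the mean of $\tilde u$ on $I_j$, and let $e_j=u_j-\bar u_j$. Then $e_j(0)=0$. Define
\[
\mu_j=h+|u_{j+1}-u_j|+\osc_{[x_j,x_{j+2}]}\tilde u,\qquad b_j=\int_0^1f'\big(\theta u_j+(1-\theta)\tilde u(x_{j+1})\big)\,d\theta .
\]
We have $\sum\mu_j\le CR$. The definition of $L$ gives
\[
u_{j+1}-u_{j-1}\le-|u_{j+1}-u_j|+3hL,\qquad\tilde u(x_{j+2})-\tilde u(x_j)\le-\osc_{[x_j,x_{j+2}]}\tilde u+2hL .
\]
Both partial derivatives of the difference quotient of $f$ lie in $[\kappa/2,\|f''\|_\infty/2]$. Hence
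\begin{equation}\label{compress}
b_{j+1}-b_{j-1}\le-\tfrac\kappa2\mu_j+2C_0hL,
\end{equation}
where $C_0$ depends only on $f$.

Choose a constant $\bar b=CR\ge\max|b_j|$, and set $\alpha_j=(\bar b+b_j)/2$ and $\alpha_j'=(\bar b-b_j)/2$. The difference of the two numerical fluxes at $x_{j+1}$ equals $b_j(u_j-\tilde u(x_{j+1}))+O(R\mu_j)$. Both $e_j$ and $e_{j+1}$ are within $\mu_j$ of $u_j-\tilde u(x_{j+1})$. This flux difference can therefore be written as
\[
\Phi_j=\alpha_je_j-\alpha_j'e_{j+1}+r_j,\qquad|r_j|\le CR\mu_j .
\]
Averaging the fine scheme over $I_j$ and subtracting it from \eqref{scheme}, we find
\begin{equation}\label{err}
de_j=-h^{-1}(\Phi_j-\Phi_{j-1})\,dt+(c_je_j+s_j)\,d\M .
\end{equation}
Here $c_j=\int_0^1\partial_uG(x_j,\bar u_j+\theta e_j)\,d\theta$. By \textbf{A.3} and \textbf{A.4},
\[
|c_j|\le C,\qquad|c_{j+1}-c_j|\le C\mu_j,\qquad|s_j|\le C\mu_j .
\]

\smallskip
\emph{Step 2: splitting the error.} Partition the cells into blocks of consecutive cells, each of length between $h^\eps$ and $3h^\eps$. Let $\mathcal J(j)$ be the set of indices in the block containing $j$. Define $Z$ by $Z(0)=0$ and the closed linear system
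\begin{equation}\label{Z}
dZ_j=\Big[\frac{\alpha_j}h(Z_{j-1}-Z_j)+\frac{\alpha_j'}h(Z_{j+1}-Z_j)-r_j\Big]dt+S_j\,d\M,
\end{equation}
where
\begin{gather*}
\nu_j=hs_j-(c_{j+1}-c_j)Z_j,\qquad g_j=\frac1{h\,\#\mathcal J(j)}\sum_{i\in\mathcal J(j)}\nu_i,\\
S_j=c_{j+1}Z_j+\sum_{i\in\mathcal J(j),\ i\le j}(\nu_i-hg_i).
\end{gather*}
The last sum vanishes at the end of each block. Hence, for every $j$,
\[
S_j-S_{j-1}=c_j(Z_j-Z_{j-1})+hs_j-hg_j .
\]
Comparing with \eqref{err}, we see that $y_j=e_j-(Z_j-Z_{j-1})/h$ satisfies
\begin{equation}\label{y}
dy_j=h^{-1}(\mathcal By)_j\,dt+(c_jy_j+g_j)\,d\M,\qquad y(0)=0 .
\end{equation}
Here $\mathcal B$ is as in Lemma~\ref{lin}, with $\rho_j=\alpha_j$ and $\lambda_{j+1}=\alpha_j'$.

\smallskip
\emph{Step 3: the estimate of $Z$.} Let $Y=h\sum Z_j^p$ and $P=\sum\mu_jZ_j^p$. By convexity and \eqref{compress}, the first two terms of \eqref{Z} contribute to the drift of $Y$ at most
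\[
\sum_j\big[\alpha_j(Z_{j-1}^p-Z_j^p)+\alpha_j'(Z_{j+1}^p-Z_j^p)\big]=\frac12\sum_j(b_{j+1}-b_{j-1})Z_j^p\le-\frac\kappa4P+C_0LY .
\]
By Young's inequality, the residuals contribute at most
\[
CpRh\sum_j\mu_j|Z_j|^{p-1}\le\frac\kappa8P+C_pR^{p+1}h^p .
\]
For the noise we have $|S_j|\le\Sigma_j$, where
\[
\Sigma_j=C|Z_j|+C\sum_{i\in\mathcal J(j)}\mu_i(|Z_i|+h).
\]
The Brownian and jump corrections are at most $C_ph\sum(Z_j^p+\Sigma_j^p)$. H\"older's inequality on each block bounds this by
\[
C_pY+C_ph^\eps R^{p-1}(P+Rh^p).
\]
Since $h^\eps R^{p-1}\le h^{\eps/2}$, the remaining dissipation absorbs the term in $P$ for small $h$. This is the purpose of the blocks. As $R^{p+1}\le1/h$, we conclude that
\[
dY\le\big[(C_0L+C_p)Y+C_ph^{p-1}\big]\,dt+d(\text{local martingale}).
\]

It follows that $Y_t\exp\big(-\int_0^t(C_0L+C_p)\big)+C_p(T-t)h^{p-1}$ is a nonnegative supermartingale. By the maximal inequality, outside an event of probability $O(h^a)$,
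\[
\sup_{t,j}Z_j^p\le h^{-1}\sup_tY\le C_p\,h^{p-2-a-C_0\Gamma}.
\]
Neither $C_0$ nor $\Gamma$ depends on $p$. Choose $p$ with $p\eps>2+a+C_0\Gamma$. Then $\sup_{t,j}|Z_j|\le h^{1-\eps}$ outside that event, for small $h$.

\smallskip
\emph{Step 4: the estimate of $y$.} Stop also when $\max_j|Z_j|$ exceeds $h^{1-\eps}$. Then $|g_j|\le CRh^{1-2\eps}\le C\delta$ with $\delta=h^{1-3\eps}$. Moreover $\sum|(\mathcal B\one)_j|=\sum|b_j-b_{j-1}|\le CR$. Lemmas~\ref{lin} and~\ref{gron}, applied to \eqref{y}, give $\sup_th\sum|y_j|\le h^{1-5\eps}$ outside an event of probability $O(h^a)$.

An interval cuts at most two cells, so
\[
\|u_h-\tilde u\|_*\le2\max_j|Z_j|+h\sum_j|y_j|+2Rh\le Ch^{1-5\eps}.
\]
Since $\eps$ and $a$ are arbitrary, the lemma follows.
\end{proof}

\begin{thm}\label{conv}
For every $p<\infty$, the family $u_h$ converges in $L^p(\Omega;L^\infty(0,T;L^2(\T)))$ to an entropy solution $u$ that is independent of $F$. The estimates of Lemma~\ref{bv} hold for the limits, and $\sup_t\|u_h(t)-u(t)\|_*\prec h$.
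\end{thm}

\begin{proof}
By \eqref{dual}, $\|\phi\|_2^2\le\|\phi\|_*\|\phi\|_{BV}$. Compare two meshes $h_1,h_2$ with their common refinement $h_1h_2$. Lemmas~\ref{bv} and~\ref{weak} show that the family is Cauchy and that its limit does not depend on $F$. The estimates pass to the limit by Fatou's lemma. The entropy inequalities are checked in Section~\ref{appE}.
\end{proof}

\section{Proof of the Main Theorem}\label{s4}
Part (a) follows from Theorem~\ref{conv}, and part (c) is proved in Section~\ref{appS}. Here we prove (b). Functions on $\T$ are regarded as periodic functions on $\R$.

\subsection{Characteristics}
We use the following facts from \cite[Chapter 3]{Kun}. Consider an SDE whose coefficients are smooth, with bounded derivatives of all positive orders in the sense of \textbf{A.3} and \textbf{A.4}. Suppose that its jump maps are diffeomorphisms with uniformly bounded inverse Jacobians. Then it generates a c\`adl\`ag flow of smooth diffeomorphisms. The suprema over $[0,T]$ of each spatial derivative of the flow, and of the inverse Jacobian, have moments of all orders, uniformly in the initial point. By Sobolev embedding, the same holds for the suprema over any unit square of initial points.

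Call a random variable \emph{moderate} if all its moments are bounded by constants independent of $h$. Let $\varphi_t(x,\xi)$ solve $d\varphi=G(x,\varphi)\,d\M$ with $\varphi_0=\xi$. Summing over unit squares gives, for each $|\alpha|\ge1$, a moderate $\Lambda\ge1$ with
\begin{equation}\label{flow}
|\varphi_t(x,0)|\le\Lambda,\qquad|\partial^\alpha\varphi_t|+1/\partial_\xi\varphi_t\le\Lambda(1+|\xi|)^{1/2}.
\end{equation}
In particular $|\xi|\le C\Lambda^4(1+|\varphi_t(x,\xi)|)^2$. So a moderate bound on $\varphi$ gives moderate bounds on $\xi$, on $1/\varphi_\xi$ and on each derivative of $\varphi$. Define $v$ by $u(t,x)=\varphi_t(x,v(t,x))$.

The characteristics are the solutions of the random ODE
\begin{equation}\label{char}
\dot X=A(t,X,V),\quad\dot V=B(t,X,V),\qquad A=f'(\varphi),\quad B=-A\varphi_x/\varphi_\xi .
\end{equation}
By the It\^o--Wentzell formula, $X$ and $U=\varphi_t(X,V)$ solve $dX=f'(U)\,dt$, $dU=G(X,U)\,d\M$. The facts quoted above apply to this system too. Hence \eqref{char} generates a flow of orientation preserving diffeomorphisms of $\R^2$. On bounded sets of initial points, the flow, its derivatives and its inverse Jacobian have moderate bounds. Convexity of $f$ enters through
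\begin{equation}\label{twist}
A_\xi=f''(\varphi)\,\varphi_\xi>0 .
\end{equation}

An \emph{arc} is a smooth curve $\theta\mapsto(X_t(\theta),V_t(\theta))$, $\theta\in[\theta_1,\theta_2]\subset[0,1]$, which is deterministic at some time $s_0$ and moves by \eqref{char} afterwards. It is \emph{regular} on a time interval if $X_\theta>0$ there. It is then the graph of a function $\omega(t,\cdot)$ over $[\gamma_1(t),\gamma_2(t)]$, where $\gamma_i=X(\theta_i)$, and $\omega_t+A\omega_x=B$.

We extend $\omega(t,\cdot)$ to $\R$ continuously by constants, so that $\|\omega_x\|_\infty\le TV(\omega_x)$. Put $w(t,x)=\varphi_t(x,\omega(t,x))$. For fixed $x$,
\begin{equation}\label{w}
dw=\varphi_\xi\omega_t\,dt+G(x,w)\,d\M,\qquad\varphi_\xi\omega_t=-\partial_xf(w)\ \text{ on }(\gamma_1,\gamma_2).
\end{equation}
Also $\dot\gamma_i=f'(w(t,\gamma_i))$.

\subsection{One Change of Sign}
Given a regular arc, set
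\[
\D_t(\phi)=\min_{\gamma_1(t)\le x_*\le\gamma_2(t)}\Big(\int_{\gamma_1(t)}^{x_*}\phi^-\,dx+\int_{x_*}^{\gamma_2(t)}\phi^+\,dx\Big).
\]
This is the $L^1$ distance from $\phi$ to the functions that are first nonnegative and then nonpositive. The second central estimate says that the scheme almost preserves this sign pattern. It is a local, quantitative relative of Sturm's principle that sign changes are not created (cf.\ \cite{Mat}). It remains valid when shocks enter $[\gamma_1,\gamma_2]$.

\begin{lem}\label{tube}
Fix an arc and times $s_0\le s\le t\le T$. On the event $\Omega_0$ that the arc is regular on $[s,t]$, put
\[
\mathcal R_h=\D_s(u_h-w)+\Lambda h\Big(1+\int_s^t\big(L[u_h(r)]+TV(\omega_x(r))\big)\,dr\Big).
\]
Here $\Lambda$ is a fixed polynomial in $\sup_r\|u_h(r)\|_\infty$, in $\sup_r\|(X_r,V_r)\|_{C^1}$, and in the constants of \eqref{flow} for $|\alpha|\le2$. For all $\delta>0$ and $H,p\ge2$,
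\[
\PP\big(\Omega_0,\ \mathcal R_h\le\delta,\ \D_t(u_h-w)>H\delta\big)\le C_pH^{-p},
\]
with $C_p$ independent of the arc.
\end{lem}

\begin{proof}
Below, $\Lambda$ denotes various polynomials of the stated kind. We stop when $\min X_\theta\le1/n$ or $\max|X|\ge n$. No constant will depend on $n$, and we let $n\to\infty$ at the end.

Put $w_j=w(r,x_j)$, $e_j=u_j-w_j$ and $\Phi_j=F(u_j,u_{j+1})-F(w_j,w_{j+1})$. By \eqref{w},
\[
de_j=-\big[h^{-1}(\Phi_j-\Phi_{j-1})+\mathcal E_j\big]dr+e_j\,dK_j .
\]
The martingales $K_j$ are tame, their jumps are at least $-\lambda^*$, and
\[
\mathcal E_j=(\varphi_\xi\omega_t)(x_j)+h^{-1}\big(F(w_j,w_{j+1})-F(w_{j-1},w_j)\big).
\]
We always have $|\mathcal E_j|\le\Lambda(1+\|\omega_x\|_\infty)$. If $[x_{j-1},x_{j+1}]\subset(\gamma_1,\gamma_2)$, then \eqref{w} and \eqref{incr}, applied to $(w_j)$, give
\[
|\mathcal E_j|\le\Lambda\osc_{[x_{j-1},x_{j+1}]}w_x+C\|w_x\|_\infty\big(|w_{j+1}-w_j|+|w_j-w_{j-1}|\big).
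\]
With the weights $l_j(r)=|I_j\cap[\gamma_1,\gamma_2]|$, it follows that
\begin{equation}\label{trunc}
\sum_jl_j|\mathcal E_j|\le\Lambda h\big(1+TV(\omega_x)\big).
\end{equation}

Define
\[
Y_i=\sum_{j\le i}l_je_j^-+\sum_{j>i}l_je_j^+,\qquad Y=\min_iY_i .
\]
Then $|Y-\D_r(u_h-w)|\le\Lambda h$. By the stopping, finitely many $i$ suffice. The Tanaka--Meyer formula, applied repeatedly to $\min(a,b)=a-(a-b)^+$, gives $dY\le dY_i$, where $i$ is the smallest minimizing index at time $r-$. By \eqref{plus}, the martingale coefficient of this $Y_i$ is at most $CY$.

We next bound the drift of $Y_i$, leaving aside the terms \eqref{trunc}. Only cells with $l_j>0$ matter, because $\dot l_j=0$ almost everywhere on $\{l_j=0\}$. The first of these cells to the right of $i$ has $e_j\le0$. Otherwise, moving $i$ past it would decrease $Y_i$. Similarly, the last of these cells with $j\le i$ has $e_j\ge0$.

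Divide the indices $j>i$ with $l_j>0$ and $e_j>0$ into maximal runs $j_1,\dots,j_2$. By the preceding observation, $e_{j_1-1}\le0$, so $\Phi_{j_1-1}\le0$ by \eqref{sign}. A run that ends before the last cell contributes $\Phi_{j_1-1}-\Phi_{j_2}\le0$ to the drift. A run that reaches the last cell $j$ contributes at most
\begin{equation}\label{bdry}
\dot\gamma\,e_j-\big[(1-\vartheta)\Phi_{j-1}+\vartheta\Phi_j\big],\qquad\vartheta=(\gamma-x_j)/h\in[0,1],
\end{equation}
with $\gamma=\gamma_2$. The negative runs among the indices $j\le i$ are treated in the same way. They contribute nothing positive, except for a run that contains the first cell $j$. That run contributes at most \eqref{bdry} with $\gamma=\gamma_1$.

To bound \eqref{bdry}, write $L=L[u_h]$. Since $u_{j-1}\ge u_j-hL$ and $u_{j+1}\le u_j+hL$, monotonicity shows that both $F(u_{j-1},u_j)$ and $F(u_j,u_{j+1})$ are at least $f(u_j)-\Lambda hL$. By convexity of $f$,
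\[
\min(\Phi_{j-1},\Phi_j)\ge f'(w_j)\,e_j-\Lambda h(L+\|w_x\|_\infty).
\]
Moreover $|\dot\gamma-f'(w_j)|\le Ch\|w_x\|_\infty$. So \eqref{bdry} is at most $\Lambda h(L+\|w_x\|_\infty)$.

We have shown that $dY\le a_r\,dr+Y\,dK$ for an adapted process $0\le a_r\le\Lambda h(L+TV(\omega_x))$. Lemma~\ref{gron} completes the proof.
\end{proof}

\subsection{Structure of the Limit}
Let $u_0$ be deterministic, continuous and piecewise polynomial, and fix $t\in(0,T]$. Denote by $(X_r(y),V_r(y))$ the characteristic issued from $(y,u_0(y))$. Call $y$ \emph{good} if it is not a breakpoint and $\partial_yX_r(y)>0$ for all $r\in[0,t]$.

\begin{lem}\label{struct}
\begin{itemize}
\item[(i)] Almost surely, for almost every $x$ there is a good $y$ with $(X_t(y),V_t(y))=(x,v(t,x))$.
\item[(ii)] Fix an arc of the graph of $u_0$. Almost surely on the event that it is regular on $[0,t]$, the set $\{x\in[\gamma_1(t),\gamma_2(t)]:u(t,x)=w(t,x)\}$ is an interval up to a null set.
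\end{itemize}
\end{lem}

\begin{proof}
Fix an arc. On $\Omega_0\cap\{\D_s(u-w)=0\}$ we have $\mathcal R_h\to0$ in probability. In Lemma~\ref{tube} take $H=\delta^{-1/2}$, let $h\to0$, and then let $\delta\to0$. This gives, almost surely on $\Omega_0$,
\begin{equation}\label{pattern}
\D_s(u-w)=0\quad\Longrightarrow\quad\D_t(u-w)=0 .
\end{equation}
The conclusion also holds for an arc that is a vertical segment at time $s_0$ and is regular on $(s_0,t]$. Indeed, $\D_s(u-w)\to0$ as $s\downarrow s_0$, and this limit can be taken before $\delta\to0$.

We discard one null set so that these statements hold for all segments with rational endpoints, started at rational times. Note that $\D_t(u-w)=0$ excludes continuity points $x'<x''$ with $(u-w)(x')<0<(u-w)(x'')$. Note also that $u-w$ has the sign of $v-\omega$.

\smallskip
(i) The BV function $v(t,\cdot)$ is differentiable almost everywhere. Let $x$ be such a point. Follow the characteristic through $(x,v(t,x))$ back to a point $(y,\xi)$ at time $0$. Let $(\tilde X_r,\tilde V_r)$ solve the linearization of \eqref{char} along it, with $\tilde X_t=1$ and $\tilde V_t<v_x(t,x)$.

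Any short arc through this characteristic and tangent to this vector has, at time $t$, $v<\omega$ just left of $x$ and $v>\omega$ just right of $x$. Thus $\D_t(u-w)>0$ for it and for all nearby arcs.

Suppose that $\tilde X$ vanishes on $[0,t)$, and let $s_0$ be its last zero. We have $\dot{\tilde X}=A_x\tilde X+A_\xi\tilde V$, so \eqref{twist} forces $\tilde V_{s_0}>0$. Take a short upward vertical segment through the characteristic at time $s_0$. By \eqref{twist}, $X_\theta\ge c(r-s_0)$ for $r$ near $s_0$, with a random $c>0$. At later times $X_\theta>0$ by continuity. So this segment, and all nearby vertical segments started at nearby rational times, are regular from just after their starting time up to $t$. This is a contradiction. Hence $\tilde X>0$ on $[0,t]$.

A short segment through $(y,\xi)$ with slope $\tilde V_0/\tilde X_0$ is therefore regular on $[0,t]$, and so are nearby rational segments. If $\xi\ne u_0(y)$, then $u_0-w(0)$ has constant sign on these segments, contrary to \eqref{pattern}. So $\xi=u_0(y)$. After discarding countably many $x$, we may assume that $y$ is not a breakpoint. If $u_0'(y)<\tilde V_0/\tilde X_0$, then $u_0-w(0)$ is decreasing on these segments, again contrary to \eqref{pattern}.

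Thus the determinant $\tilde XV_y-\tilde VX_y$ is nonnegative at time $0$, hence at all times. At a first zero of $X_y$ in $(0,t]$ we would then have $V_y>0$. By \eqref{twist}, $X_y$ would be increasing just before that time, which is impossible. So $y$ is good.

\smallskip
(ii) Shift the initial arc vertically by $\delta=\pm1/n$, and let $\omega^\delta,w^\delta$ correspond to the shifted arc. For large $n$ it is regular, and \eqref{pattern} gives $\D_t(u-w^\delta)=0$. The flow preserves orientation, so
\[
\partial_\delta\omega^\delta=(X_yV_\delta-V_yX_\delta)/X_y>0 .
\]
Hence $w^{1/n}\to w$ strictly from above and $w^{-1/n}\to w$ strictly from below at interior points.

It follows that no interior continuity points $x'<x''$ satisfy
\[
(u-w)(x')\le0<(u-w)(x'')\qquad\text{or}\qquad(u-w)(x')<0\le(u-w)(x'').
\]
If $u-w$ vanishes at two such points, it therefore vanishes at all continuity points between them.
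\end{proof}

\subsection{Piecewise Polynomial Data}
The next proof controls smooth functions by Taylor polynomials on a fine partition, a device familiar from the work of Yomdin \cite{Yom}.

\begin{lem}\label{poly}
Let $u_0$ be deterministic and continuous, with $\|u_0\|_{BV}\le M$. Suppose that it consists of $n$ polynomial pieces of degree at most $d_0$ and length at least $h$. Then $\sup_t\|u_h(t)-u(t)\|_1\prec nh$, uniformly over such data.
\end{lem}

\begin{proof}
First fix $t\in(0,T]$, a small $\eps>0$ and an integer $k_0\ge21/\eps$. Parametrize each piece of the graph of $u_0$ by $\theta\in[0,1]$, with $y$ affine and increasing in $\theta$. The $\theta$-derivatives of these curves are bounded in terms of $M$ and $d_0$.

Put $\Lambda=h^{-\eps}$. There are at most $1/h$ pieces. Outside an event of probability $O(h^a)$, for any $a$, the following quantities are therefore at most $\Lambda$ on all pieces and at all times:
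\begin{itemize}
\item the $\theta$-derivatives of $(X,V)$ up to order $k_0+2$, and the inverse Jacobian of the flow;
\item $1/A_\xi$ and the first derivatives of $A$ and $B$ along these curves;
\item $\|u_h\|_\infty+\|u\|_\infty$, $\ h^{-1}\|u_h-u\|_*$, $\ \int_0^TL[u_h]\,dr$, and the polynomial in Lemma~\ref{tube}.
\end{itemize}
We work outside this event.

\smallskip
\emph{Step 1: slopes.} For a good parameter, the slope $q=V_\theta/X_\theta$ solves
\[
\dot q=B_x+(B_\xi-A_x)q-A_\xi q^2
\]
on $[0,t]$. Hence $\dot q\le-q^2/(2\Lambda)$ whenever $|q|\ge6\Lambda^2$. Integrating backward in time when $q>0$, and forward when $q<0$, we obtain
\begin{equation}\label{ricc}
|q(r)|\le6\Lambda^2+\min\Big(|q(0)|+|q(t)|,\ \frac{2\Lambda}r+\frac{2\Lambda}{t-r}\Big).
\end{equation}
Suppose also that $X_\theta(t)\ge h$. Since $X_\theta(0)\ge h$, we have $|q(0)|+|q(t)|\le2\Lambda/h$, and the tangent vector has length at least $h/\Lambda$ at all times. Consequently
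\begin{equation}\label{lower}
X_\theta(r)\ge h^3\qquad(0\le r\le t).
\end{equation}

\smallskip
\emph{Step 2: covering by few arcs.} Cut each parameter interval into $\lceil h^{-\eps}\rceil$ equal parts. On each part and at each time, $X_\theta$ and $V_\theta$ are within $h^{20}$ in $C^1$ of their Taylor polynomials of degree $k_0$.

The set where the polynomial for $X_\theta(t)$ is at least $2h$ consists of at most $k_0+1$ intervals. On these intervals $X_\theta(t)\ge h$, and elsewhere $X_\theta(t)\le3h$. Within one such interval the good parameters form a relatively open set, which is also closed by \eqref{lower}. So either all of them are good or none is. Here the derivatives at the ends of a piece are understood as one-sided.

Keep the good intervals, and shrink each to the largest subinterval with endpoints in $h\mathbb Z$. Drop it if no nondegenerate subinterval remains. We obtain at most $Cnh^{-\eps}$ arcs, all regular on $[0,t]$. The image under $X_t$ of the good parameters not covered by them has measure at most
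\begin{equation}\label{rest}
3nh+C\Lambda nh^{1-\eps}.
\end{equation}

\smallskip
\emph{Step 3: the error on one arc.} Consider a selected arc at a time $r\le t$. By \eqref{lower}, its slope $q$ is within $1$ in $C^1$ of the quotient of the two Taylor polynomials. This quotient has at most $2k_0$ intervals of monotonicity. Hence $TV(\omega_x(r))\le C(1+\sup_\theta|q(r)|)$, and \eqref{ricc} gives
\[
\int_0^tTV(\omega_x(r))\,dr\le C\Lambda^2\log\tfrac1h .
\]
Also $\D_0(u_h-w)\le\|u_h(0)-u_0\|_1\le Mh$. So $\mathcal R_h\le h^{1-4\eps}$ for small $h$.

The selected arcs are random, but they belong to a deterministic family of $O(h^{-3})$ arcs. Apply Lemma~\ref{tube} with $H=h^{-\eps}$ and large $p$ to every member of this family. Outside an event of probability $O(h^a)$, all selected arcs then satisfy $\D_t(u_h-w)\le h^{1-5\eps}$.

Let $E$ be the interval of Lemma~\ref{struct}(ii), shortened to one period if it is longer. The minimizer $x_*$ in $\D_t(u_h-w)$ splits it into a left part $E'$ and a right part $E''$. Put $e=u_h-u$, which equals $u_h-w$ on $E$. Use $|e|=e+2e^-$ on $E'$ and $|e|=-e+2e^+$ on $E''$. This yields
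\[
\int_E|u_h-u|\,dx\le2\|u_h-u\|_*+2\D_t(u_h-w)\le4h^{1-5\eps}.
\]
By Lemma~\ref{struct}(i), the intervals $E$ cover $\T$ except for a set of measure at most \eqref{rest}. On that set $|u_h-u|\le\Lambda$. Summing, we get $\|u_h(t)-u(t)\|_1\le Cnh^{1-6\eps}$. Thus $\|u_h(t)-u(t)\|_1\prec nh$, uniformly in $t$.

\smallskip
\emph{Step 4: the supremum in time.} Write $u_j=\varphi_t(x_j,v_j)$. The It\^o--Wentzell formula and uniqueness for \eqref{scheme} give
\[
h\,\varphi_\xi\,\dot v_j=F(u_{j-1},u_j)-F(u_j,u_{j+1}).
\]
By Lemma~\ref{bv} and \eqref{flow}, the step function with values $v_j$ is Lipschitz from $[0,T]$ to $L^1$, with a moderate constant. The same holds for its limit $v$. So there is a moderate $\Lambda'$ with
\[
\|u_h(t)-u(t)\|_1\le\Lambda'\big(\|u_h(t')-u(t')\|_1+h\big)\qquad\text{whenever }|t-t'|\le h .
\]
A union bound over $t'\in h\mathbb Z\cap[0,T]$ finishes the proof.
\end{proof}

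\subsection{End of the Proof}
Let $u_0\in\mathcal A^k(M,d_0)$ and $n=\lceil h^{-1/(k+1)}\rceil$. Take a partition into at most $n$ intervals as in the definition of this class. On each interval replace $u_0$ by its $L^2$ projection onto the polynomials of degree at most $d_0$. This projection preserves constants. It is bounded on $L^1$, and from $L^\infty$ to $BV$, with norms that depend only on $d_0$. The resulting function is therefore within $Cn^{-k}$ of $u_0$ in $L^1$ and has BV norm at most $CM$.

Take its right-continuous version. On every interval $(x_j,x_{j+1}]$ that contains a breakpoint, replace it by its linear interpolant. This does not increase the BV norm, and costs at most $CMh$ in $L^1$. We obtain a datum $\hat u_0$ that satisfies the hypotheses of Lemma~\ref{poly}, with $O(n)$ pieces and $\|u_0-\hat u_0\|_1\le C(n^{-k}+h)$.

The $L^1$ stability of the scheme and of its limit (Lemma~\ref{bv} and Theorem~\ref{conv}) now gives
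\[
\sup_{t\le T}\|u_h(t)-u(t)\|_1\prec n^{-k}+nh\le Ch^{k/(k+1)} .
\]
All moments of the left side are bounded, so (b) follows. \qed

\section{Appendix}
\subsection{The Entropy Inequalities in Theorem~\ref{conv}}\label{appE}
Write $F_j=F(u_j,u_{j+1})$ and $\zeta_j=\zeta(u_j)+\beta'(u_j)(F_j-f(u_j))$. Integration by parts and the monotonicity of $F$ give
\begin{equation}\label{cell}
\beta'(u_j)(F_j-F_{j-1})-(\zeta_j-\zeta_{j-1})=\int_{u_{j-1}}^{u_j}\beta''(s)\big(f(s)-F_{j-1}\big)\,ds\ge0 .
\end{equation}
Apply It\^o's formula to $h\sum_j\beta(u_j)\psi(t,x_j)$, use \eqref{cell}, and sum by parts. The result is the inequality of Definition~\ref{def} for $u_h$. In it, $x$ is replaced by $x_j$ on $I_j$, and $\zeta(u)\psi_x$ is replaced by $\zeta_j(\psi(t,x_{j+1})-\psi(t,x_j))/h$.

By Lemma~\ref{bv}, $\E\,h\sum|\zeta_j-\zeta(u_j)|\le Ch$. We know that $u_h\to u$ strongly and that $\sup_t\|u_h\|_\infty$ has bounded moments. So every term converges in $L^1(\Omega)$, the stochastic integrals by It\^o's isometry. \qed

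\subsection{Proof of Part (c)}\label{appS}
Let $n=\lfloor h^{-1/(k+1)}\rfloor$, so that $n\sqrt h\le1$. On $[0,1)$ put
\[
u_0(x)=1+\frac{\sqrt h}{4\pi T}\sin\Big(\frac{2\pi x}{\sqrt h}\Big)\one_{[0,n\sqrt h]}(x).
\]
Its BV norm is bounded. For $n'\le2n$, the constant $1$ approximates $u_0$ in $L^1$ within $Cnh\le C(n')^{-k}$. For $n'>2n$, use Taylor polynomials of degree $d_0=\lceil k\rceil$ on $n'-1$ equal parts of $[0,n\sqrt h]$. The error is then at most $Cnh(n/n')^k\le C(n')^{-k}$. So $u_0\in\mathcal A^k(M,d_0)$ with $M$ independent of $h$.

Since $|u_0'|\le1/(2T)$, the solution is Lipschitz up to time $T$, and it conserves $\int(u-1)^2dx$. It consists of $n$ waves of length $\sqrt h$. On each wave its $L^1$ distance from the constants is at least $ch$. The maximum principle gives $|u_j-1|\le C\sqrt h$, so $F_j=f(u_j)$. By \eqref{cell},
\[
\frac d{dt}\int_\T(u_h-1)^2dx\le-\frac12\sum_j(u_{j+1}-u_j)^2 .
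\]

Suppose that $\|u_h(t)-u(t)\|_1\le\delta nh$ for all $t\le T$, where $\delta$ is a small constant. At each time, the error is at most $2\delta h$ on at least $n/2$ waves. On each of these, $u_h$ oscillates by at least $c\sqrt h$ over $O(h^{-1/2})$ cells. The Cauchy--Schwarz inequality then gives $\sum(u_{j+1}-u_j)^2\ge cnh^{3/2}$.

So $\int(u_h-1)^2dx$ decreases by at least $cnh^{3/2}$ on $[0,T]$. On the other hand, it stays within $C\delta nh^{3/2}$ of the constant $\int(u-1)^2dx$. This is impossible for small $\delta$. Since $nh\ge\frac12h^{k/(k+1)}$, part (c) follows. \qed

\subsection{Proof of Corollary~\ref{burgers}}
By \cite{DV}, $u$ is the vanishing viscosity limit. Its primitive is therefore given by the Lax--Oleinik formula, and the distance $\|u(t)-\hat u(t)\|_*$ between two solutions of mean zero is nonincreasing. Under the embedding hypothesis, Boritchev \cite{Bor}, building on \cite{EKMS}, proved that
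\begin{equation}\label{sync}
\E\sup\|u(t)-\hat u(t)\|_*\le Ce^{-ct},
\end{equation}
where the supremum is over all pairs of initial data of mean zero.

For small $h$ we have $\sum_j\sigma(x_j)=0$, so the scheme keeps the mean zero. Then $\|u_h\|_{BV}\le4Q$, with $Q$ as in Lemma~\ref{ole} and $\ell=3$. Applying \eqref{Q} on unit time intervals bounds all moments of $\|u_h(i)\|_{BV}$ for integers $i\ge1$. These bounds are uniform in $i$, in $h$ and in the datum.

Let $u^i$ be the entropy solution started from $u_h(i)$ at time $i$. Part (a) gives, uniformly in $i\ge0$,
\[
\E\sup_{i\le t\le i+1}\|u_h(t)-u^i(t)\|_*\le Ch^{1-\eps}.
\]
By contraction, $\E\|u^{i+1}(t)-u^i(t)\|_*\le Ch^{1-\eps}$ for all $t\ge i+1$.

Given $t$, let $i_0=\max(0,\lfloor t\rfloor-\lceil c^{-1}\log(1/h)\rceil)$. Then $\E\|u^{i_0}(t)-u(t)\|_*\le Ch$. This follows from \eqref{sync} if $i_0>0$, and from contraction if $i_0=0$. Telescoping from $i_0$ to $\lfloor t\rfloor$ bounds $\E\|u_h(t)-u(t)\|_*$ by $Ch^{1-\eps}\log(1/h)$. As $\eps$ is arbitrary, the first claim follows.

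An invariant measure of the scheme satisfies \textbf{A.1} uniformly in $h$, by the moment bounds above. Take $u_0$ with this law and let $t\to\infty$. The second claim then follows from the first and from \eqref{sync}. \qed

\end{document}
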